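\documentclass[a4paper,preprint]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{bm}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\law}{\mathrm{law}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{State Concentration in Every Dense Majority Vote Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
State concentration is the merging of exponentially many states under the dynamics of a network. For majority vote networks it has been calculated by averaging over independent Gaussian weights. We prove that no randomness is needed. In every network of $n$ threshold units whose individual weights are small compared with the norms of their rows, the logarithm of the number of states that merge with a uniformly chosen state in one step has mean at least $4\times10^{-4}\,n$. Nothing is assumed about symmetry, correlations, the spectrum, or the thresholds. More generally, any network with a small concentration exponent is nearly sparse: keeping a bounded number of inputs per unit changes few outputs. In dense networks whose normalized weight matrix has bounded norm, all but an exponentially small fraction of the states have no parent. As a consequence, robustness against single flips implies state concentration for threshold units. This implication fails for general Boolean units.
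\end{abstract}
\maketitle

\section{Introduction}

Networks of binary threshold units, or majority vote networks, are standard models of associative memory \cite{Amari72,Hopfield} and, together with random Boolean networks, of gene regulation \cite{Kauffman,Bornholdt}. Much of their theory assumes independent random weights. In applications, the weights are learned, evolved, or designed, and they can be strongly correlated. It is therefore useful to know which dynamical properties hold for all weights.

State concentration is one candidate. Amari, Ando, Toyoizumi, and Masuda \cite{AATM} measured the quickness of a network by the exponent $c_t$ of the mean number of states that merge with a given state within $t$ steps. For Gaussian weights they found $c_t>0$ at every connectivity, with $c_1\approx0.157$ in the dense limit, using a Markov assumption for $t\ge2$. They concluded that dense majority vote networks are both quick and robust. The same Markov description gives estimates of cycle lengths \cite{BP,TH}. These calculations concern ensemble averages, which may be dominated by rare networks or rare states.

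The typical one-step behavior of random networks is known through the binary perceptron. A state has a parent exactly when some binary vector classifies the rows of the weight matrix with the labels given by that state. For independent patterns, the capacity is strictly below one pattern per weight \cite{KR,Talagrand,AT}, and for Gaussian patterns the typical number of solutions of the planted problem has been determined \cite{Barbier}. For random orthogonal patterns, a replica calculation gives a capacity near $0.94$ \cite{SK}. All these results use the randomness of the matrix. For a fixed matrix, concentration can be absent: certain matrices of orders $4$, $6$, and $8$ with orthogonal rows and entries $0,\pm1$ define bijective networks \cite{NL}. We know of no earlier bound that covers all dense matrices.

In this paper, we prove that every sufficiently dense majority vote network shows exponential state concentration, with a universal exponent of at least $4\times10^{-4}$ (Result~1). The bound applies to the mean logarithm of the number of merging states, so it does not come from exponentially rare states. We then show that the only way to avoid concentration is to be nearly sparse (Result~2), and we bound the number of states that have parents (Result~3). Finally, we deduce that robustness implies concentration in every majority vote network.

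\section{Model}

We consider $n$ units with states $x_i(t)\in\{1,-1\}$ and the synchronous dynamics
\begin{equation}
x_i(t+1)=\sgn h_i(\bm x(t)),\qquad h_i(\bm x)=\sum_{j=1}^n w_{ij}x_j-b_i,
\end{equation}
where $\sgn 0=1$. The weights $W=(w_{ij})$ and thresholds $b_i$ are arbitrary fixed real numbers. Multiplying $h_i$ by a positive constant does not change the network. We measure the density by
\begin{equation}
\rho=\frac1n\sum_{i=1}^n\rho_i,\qquad
\rho_i=\frac{\max_j|w_{ij}|}{(\sum_j w_{ij}^2)^{1/2}},
\end{equation}
with $\rho_i=1$ for a zero row. A unit with $K$ inputs of equal strength has $\rho_i=K^{-1/2}$. We call a network dense when $\rho$ is small. This does not require $K$ to grow with $n$.

As in Ref.~\cite{AATM}, $X$ is the set of the $2^n$ states, $f$ is the transition map, $f^{-t}\bm x$ is the set of $t$-step ancestors of $\bm x$, and $D(\bm x,\bm x')$ is the fraction of units at which two states differ. From now on $\bm x$ is uniform on $X$, $\bm y=f\bm x$, and $h_i=h_i(\bm x)$. The expectation $E$ never averages over the weights. We define the typical exponent of concentration by
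\begin{equation}
\kappa_t=\frac1nE\ln\left|f^{-t}(f^t\bm x)\right|=\ln2-\frac{\mathcal H(f^t\bm x)}{n},
\end{equation}
where $\mathcal H$ is the Shannon entropy. Because $\kappa_t$ is nondecreasing in $t$, it suffices to bound $\kappa\equiv\kappa_1$. It vanishes exactly when $f$ is a bijection. Jensen's inequality gives $E|f^{-t}(f^t\bm x)|\ge e^{n\kappa}$, and $c_t$ is the exponent of the ensemble average of the left-hand side. A lower bound on $\kappa$ that holds for most networks of an ensemble is thus a lower bound on every $c_t$.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, $\gamma_n$ for the standard Gaussian law on $\mathbb R^n$, and $C$ for absolute constants. The relative entropy satisfies the variational inequality
\begin{equation}
\KL(P\|Q)\ge E_P[\Theta]-\ln E_Q[e^{\Theta}]
\label{eq:var}
\end{equation}
for any test function $\Theta$. The relative entropy of $\bm y$ with respect to the uniform law is $n\kappa$. Subadditivity of the entropy and Pinsker's inequality therefore give
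\begin{equation}
\sum_i m_i^2\le2n\kappa,\qquad m_i\equiv E[y_i].
\label{eq:bias}
\end{equation}

\section{Linear response in state transitions}

We define the response matrix $F$ by $F_{ij}=E[y_ix_j]$. The $x_j$ are orthonormal, so every function $Y(\bm x)$ obeys Bessel's inequality
\begin{equation}
\sum_j\left(E[Yx_j]\right)^2\le E[Y^2].
\label{eq:bessel}
\end{equation}

We first show that $F$ is close to a contraction when $\kappa$ is small. Let $s_k$ be the singular values of $F$. Let $A^0$ have the same singular vectors as $F$ and the singular values $\min(s_k,1)$. Then $\|A^0\|\le1$, and $(A^0)^\top F-(A^0)^\top A^0$ is positive semidefinite. Hence the columns satisfy
\begin{equation}
A^0_j\cdot F_j\ge\|A^0_j\|^2.
\label{eq:column}
\end{equation}
Let $\Pi$ project onto the $r$ left singular vectors with $s_k>1$, and note that $r\le\|A^0\|_{\HS}^2\le n$. Equation~\eqref{eq:bessel} gives $E\|\Pi\bm y\|^2\ge\sum_{s_k>1}s_k^2$. For a uniform state $\bm y'$, a standard Gaussian vector $\bm\zeta$, and $0<\theta<1$,
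\[
E\,e^{\theta\|\Pi\bm y'\|^2/2}=E\prod_i\cosh\left(\sqrt\theta\,(\Pi\bm\zeta)_i\right)
\le E\,e^{\theta\|\Pi\bm\zeta\|^2/2}=(1-\theta)^{-r/2}.
\]
Equation~\eqref{eq:var} now yields
\begin{equation}
\|F\|_{\HS}^2-\|A^0\|_{\HS}^2=\sum_k(s_k^2-1)_+
\le\frac{2n\kappa}{\theta}+\left(\frac{-\ln(1-\theta)}{\theta}-1\right)\|A^0\|_{\HS}^2.
\label{eq:spectral}
\end{equation}
Using $(s-1)_+^2\le(s^2-1)_+$ and letting $\theta\to\sqrt\kappa$, we also obtain
\begin{equation}
\|F-A^0\|_{\HS}^2\le3\sqrt\kappa\,n\qquad(\kappa\le1/4).
\label{eq:close}
\end{equation}

Next we bound the probability of a small field. By the Berry--Esseen theorem, the distribution function of $\sum_jw_{ij}x_j$ is within $\rho_i$ of the Gaussian one when the row has unit norm. In that case, for $\eta>0$,
\begin{equation}
\Prob\{|h_i|\le\eta\}\le\eta+2\rho_i.
\label{eq:small1}
\end{equation}
For a general row, we rank the links by decreasing $|w_{ij}|$ and break ties in a fixed way. Such a splitting into large and small weights is standard for threshold functions \cite{Servedio}. Suppose that the row is scaled so that the squared weights of rank greater than $L$ sum to $1$. Then
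\begin{equation}
\Prob\{|h_i|\le\eta\}\le3\eta+L^{-1/2}.
\label{eq:small2}
\end{equation}
Indeed, if the $L$ largest weights all exceed $\eta$ in modulus, Erd\H os's bound \cite{Erdos} shows that the probability is at most $2^{-L}\binom{L}{\lfloor L/2\rfloor}\le L^{-1/2}$. Otherwise all the remaining weights are at most $\eta$ in modulus. We then condition on the first $L$ inputs and apply Eq.~\eqref{eq:small1}.

Finally, let $f^{[K]}$ be the pruned network that keeps the thresholds and the $K$ links of lowest rank (largest modulus) in each row. Let $F^{>K}$ be $F$ with the entries at those links set to zero, and put $T(K)=\|F^{>K}\|_{\HS}^2/n$. For every $\eta>0$,
\begin{equation}
E\,D(f\bm x,f^{[K]}\bm x)\le3\eta+K^{-1/2}+\frac{\sqrt{T(K)}}{2\eta}.
\label{eq:prune}
\end{equation}
To prove this, fix a unit $i$ and let $S$ be the deleted part of its field. If $S$ vanishes identically, pruning has no effect. Otherwise scale the row so that $E[S^2]=1$. The pruned output $y_i'$ is independent of $S$. On the event $\Omega=\{y_i\ne y_i'\}$, we have $(y_i-y_i')S=2|S|$ and $|h_i|\le|S|$. Therefore,
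\[
2E[|S|1_\Omega]=E[y_iS]\le\Big(\sum_j(F^{>K}_{ij})^2\Big)^{1/2},\qquad
\Prob(\Omega)\le\Prob\{|h_i|\le\eta\}+\frac{E[|S|1_\Omega]}{\eta}.
\]
We apply Eq.~\eqref{eq:small2} and average over $i$ to obtain Eq.~\eqref{eq:prune}.

\section{Lower bound on the exponent of state concentration}

The idea is to project the output back onto the inputs. If $\bm y$ were uniform, $\sum_iF_{ij}y_i$ would be nearly Gaussian in a dense network. However, this sum has the form $x_jR_j+U_j$, where $R_j$ and $U_j$ do not depend on $x_j$. The coefficient $R_j$ is the reaction term of the cavity method \cite{TAP}. If $R_j$ is a nonzero constant, the characteristic function of the sum has a zero because $x_j=\pm1$. A Gaussian characteristic function has no zero, and this discrepancy costs entropy.

We begin with the cost for one variable. Let $\varepsilon$ be a fair sign, $u$ a real random variable independent of $\varepsilon$, and $a$ a constant. Then
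\begin{equation}
\KL\left(\law(\varepsilon a+u)\,\|\,\gamma_1\right)\ge\Psi(a)\equiv
\frac12\max\left\{e^{-\pi^2/(4a^2)},\ \left(|a|-\sqrt{2/\pi}\right)_+^2\right\},
\label{eq:scalar}
\end{equation}
where $\Psi(0)=0$. For the first bound, use $\Theta(z)=-\lambda\cos(\pi z/2a)$ in Eq.~\eqref{eq:var}. Its mean at $z=\varepsilon a+u$ is zero, and Hoeffding's lemma gives $\ln E_{\gamma_1}e^\Theta\le-\lambda e^{-\pi^2/(8a^2)}+\lambda^2/2$. For the second bound, use $\Theta(z)=\lambda|z|$ with $\lambda\ge0$. Here $E|\varepsilon a+u|\ge|a|$ and $\ln E_{\gamma_1}e^\Theta\le\lambda\sqrt{2/\pi}+\lambda^2/2$. Optimizing $\lambda$ in each case proves Eq.~\eqref{eq:scalar}.

The function $\Psi$ is even and convex. Both expressions in the maximum are convex for $|a|\le a_1\equiv\pi/\sqrt6$. At $a_1$, the first has value $0.223\ldots$ and slope $0.52\ldots$, and it is concave beyond $a_1$. The second has value $0.234\ldots$ and slope $0.96\ldots$ there, and it is convex everywhere. Thus the second is the larger one on a neighborhood of $[a_1,\infty)$, which proves convexity.

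To add up the costs, we use the entropy form of the geometric Brascamp--Lieb inequality \cite{CC}. If $\bm e_j$ are unit vectors, $\alpha_j\ge0$, and $\sum_j\alpha_j\bm e_j\bm e_j^\top\preceq I$, then every random vector $\bm G$ in $\mathbb R^n$ satisfies
\begin{equation}
\sum_j\alpha_j\KL\left(\law(\bm e_j\cdot\bm G)\,\|\,\gamma_1\right)\le\KL\left(\law(\bm G)\,\|\,\gamma_n\right).
\label{eq:BL}
\end{equation}
Reference~\cite{CC} treats the case in which the sum of matrices equals $I$. The stated form follows by adding the spectral decomposition of the remainder and dropping its nonnegative terms.

The following estimate is the main step. Limits and $o(\cdot)$ refer to the sequence in its statement.

\medskip\noindent\textbf{Proposition.} \emph{Consider a sequence of networks. Suppose that each comes with an $n\times n$ matrix $A$, a set $\mathcal W$ of links $(i,j)$, and positive numbers $M\ge1$, $\tau$, $\eta$, $\beta$ with the following properties.}
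\begin{itemize}
\item[(a)] \emph{$\|A\|\le M$, and the columns have $v_j\equiv\|A_j\|^2\le1$. Moreover, $\bar v\equiv n^{-1}\sum_jv_j\to v>0$ and $\sum_j(v_j-A_j\cdot F_j)_+=o(n)$.}
\item[(b)] \emph{The links in $\mathcal W$ have $|w_{ij}|\le\tau$, and their squared weights sum to at most $1$ in each row. Moreover, $\sum_{(i,j)\notin\mathcal W}|A_{ij}F_{ij}|=o(n)$.}
\item[(c)] \emph{$n^{-1}\sum_i\Prob\{|h_i|\le\eta\}\le\beta$.}
\item[(d)] \emph{$\eta\to0$, $M^2\beta\to0$, and $M^2\tau/\eta^2\to0$.}
\end{itemize}
\emph{Then}
\begin{equation}
\liminf M^2\kappa\ge\frac v2\exp\left(-\frac{\pi^3}{8v}\right).
\label{eq:main}
\end{equation}

We prove this in four steps. Passing to a subsequence, we may assume that $M^2\kappa$ converges to its lower limit and that this limit is finite.

\emph{Step 1: Gaussian amplitudes and smoothing.} Let $\bm\zeta$ be a standard Gaussian vector independent of $\bm x$, and put $G_i=y_i|\zeta_i|$. The density of $\bm G$ relative to $\gamma_n$ is constant on each orthant, and
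\begin{equation}
\KL(\law(\bm G)\|\gamma_n)=n\kappa.
\label{eq:G}
\end{equation}
Choose a smooth nondecreasing function $\psi$ that equals $\sgn$ outside $(-\eta,\eta)$, with $|\psi'|\le C/\eta$ and $|\psi''|\le C/\eta^2$. Put $\tilde y_i=\psi(h_i)$, $\tilde G_i=\tilde y_i|\zeta_i|$, and $\tilde F_{ij}=E[\tilde y_ix_j]$. By (c) and Eq.~\eqref{eq:bessel},
\begin{equation}
E\|\bm G-\tilde{\bm G}\|^2\le4\beta n,\qquad\|F-\tilde F\|_{\HS}^2\le4\beta n.
\label{eq:smooth}
\end{equation}
Let $\partial_j$ denote half the difference between the values of a function at $x_j=1$ and $x_j=-1$. We have the exact decomposition
\begin{equation}
A_j\cdot\tilde{\bm G}=x_jR_j+U_j,\qquad R_j=\sum_iA_{ij}|\zeta_i|\,\partial_j\tilde y_i,
\end{equation}
where the pair $(R_j,U_j)$ is independent of $x_j$. Since $E[\partial_j\tilde y_i]=\tilde F_{ij}$, we have $E[R_j]=\sqrt{2/\pi}\,A_j\cdot\tilde F_j$.

\emph{Step 2: the reaction terms carry little information.} The $R_j$ need not be nearly constant, because we assume nothing about correlations between rows. We instead show that they can all be revealed approximately at a negligible cost in entropy. This is in the spirit of the decompositions of low-complexity measures in Refs.~\cite{Eldan,Austin}.

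Put $B_{ij}=A_{ij}w_{ij}$ on $\mathcal W$ and $B_{ij}=0$ elsewhere. Let $\xi_i=|\zeta_i|\psi'(h_i)$ and $\bar{\bm R}=B^\top\bm\xi$. For a link in $\mathcal W$, the mean value theorem gives
\[
|\partial_j\tilde y_i-w_{ij}\psi'(h_i)|\le Cw_{ij}^2/\eta^2\le C\tau|w_{ij}|/\eta^2.
\]
For any link, $\partial_j\tilde y_i$ has a constant sign because $\psi$ is monotone, so $E|\partial_j\tilde y_i|=|\tilde F_{ij}|$. Using $\|A\|_{\HS}^2\le n$, (b), Eq.~\eqref{eq:smooth}, and the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\sum_jE|R_j-\bar R_j|\le\sum_{(i,j)\notin\mathcal W}|A_{ij}F_{ij}|+2\sqrt\beta\,n+\frac{C\tau n}{\eta^2}=o(n).
\label{eq:Rbar}
\end{equation}
Now let $\bm\sigma=\bar{\bm R}+\eta\bm\zeta'$, where $\bm\zeta'$ is a new independent standard Gaussian vector. Let $\Gamma$ be the covariance matrix of $\bm\xi$, and let $\mu_k$ be the singular values of $\Gamma^{1/2}B$. We have $\mathrm{tr}\,\Gamma\le Cn/\eta^2$ and $\|B\|_{\HS}\le\tau\sqrt n$. Data processing, the Gaussian maximum entropy bound, and $\ln(1+s^2)\le s$ give the following bound on the mutual information:
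\begin{equation}
I(\bm G;\bm\sigma)\le I(\bar{\bm R};\bm\sigma)\le\frac12\sum_k\ln\left(1+\frac{\mu_k^2}{\eta^2}\right)
\le\frac{\|\Gamma^{1/2}\|_{\HS}\|B\|_{\HS}}{2\eta}\le\frac{C\tau n}{\eta^2}.
\label{eq:info}
\end{equation}

\emph{Step 3: reduction to one column.} Choose an independent index $J$ with $\Prob\{J=j\}=v_j/(n\bar v)$, and define
\[
z=\frac{A_J\cdot\bm G}{\sqrt{v_J}},\quad
a=\frac{R_J}{\sqrt{v_J}},\quad
u=\frac{U_J}{\sqrt{v_J}},\quad
a'=\frac{\sigma_J}{\sqrt{v_J}},\quad
\varepsilon=x_J.
\]
Then $\varepsilon$ is a fair sign independent of $(a,u)$. Equations~\eqref{eq:smooth} and \eqref{eq:Rbar}, with $v_j\le1$, give
\begin{equation}
E(z-\varepsilon a-u)^2\le\frac{4M^2\beta}{\bar v}\to0,\qquad
E|a-a'|\le\frac{o(1)+\eta}{\bar v}\to0.
\label{eq:errors}
\end{equation}
By (a), Eq.~\eqref{eq:smooth}, and Jensen's inequality,
\begin{equation}
E[a]=\sqrt{\frac2\pi}\,\frac{\sum_j\sqrt{v_j}\,A_j\cdot\tilde F_j}{n\bar v}
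\ge\sqrt{\frac2\pi}\,\frac{\sum_jv_j^{3/2}-o(n)}{n\bar v}\ge\sqrt{\frac{2v}\pi}-o(1).
\label{eq:mean}
\end{equation}

Because $\sum_jA_jA_j^\top\preceq M^2I$, we may apply Eq.~\eqref{eq:BL} to the conditional law of $\bm G$ given $\bm\sigma$, with $\bm e_j=A_j/\sqrt{v_j}$ and $\alpha_j=v_j/M^2$, omitting zero columns. By Eq.~\eqref{eq:G}, the average of the right-hand side over $\bm\sigma$ is $n\kappa+I(\bm G;\bm\sigma)$. The variable $a'$ is a function of $(J,\bm\sigma)$. Convexity of the relative entropy and Eq.~\eqref{eq:info} therefore give
\begin{equation}
\KL\left(\law(z,a')\,\|\,\gamma_1\otimes\law(a')\right)
\le E\,\KL\left(\law(z\mid J,\bm\sigma)\,\|\,\gamma_1\right)\le\frac{M^2\kappa+o(1)}{\bar v}.
\label{eq:onecolumn}
\end{equation}

\emph{Step 4: the limit.} Equations~\eqref{eq:onecolumn} and \eqref{eq:var}, with $\Theta=z^2/4$, show that $E[z^2]$ is bounded. By Eq.~\eqref{eq:errors}, so is $E(\varepsilon a+u)^2=E[a^2]+E[u^2]$. Along a subsequence, $(\varepsilon,a,u)$ therefore converges in law to some $(\varepsilon_*,a_*,u_*)$. The sign $\varepsilon_*$ is fair and independent of $(a_*,u_*)$. Uniform integrability and Eq.~\eqref{eq:mean} give $E[a_*]\ge\sqrt{2v/\pi}$. By Eq.~\eqref{eq:errors}, $(z,a')$ converges in law to $(\varepsilon_*a_*+u_*,a_*)$.

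The relative entropy is jointly lower semicontinuous under weak convergence. We pass to the limit in Eq.~\eqref{eq:onecolumn}, apply Eq.~\eqref{eq:scalar} conditionally on $a_*$, and use the convexity of $\Psi$. This gives
\[
\frac{\lim M^2\kappa}{v}\ge E\,\Psi(a_*)\ge\Psi\left(\sqrt{2v/\pi}\right)\ge\frac12e^{-\pi^3/(8v)},
\]
which proves the Proposition.

\section{State concentration in dense networks}

\noindent\textbf{Result 1.} \emph{There is an absolute constant $\rho_0>0$ such that every network with $\rho\le\rho_0$ satisfies}
\begin{equation}
\kappa_t\ge\kappa\ge4\times10^{-4}\qquad(t\ge1).
\end{equation}

Suppose, to the contrary, that a sequence of networks has $\rho\to0$ and $\kappa<4\times10^{-4}$. Scale all nonzero rows to unit norm and put $\tau=\sqrt\rho$. Call a row regular if $\rho_i\le\tau$. At most $\tau n$ rows are not regular.

We first bound $F$ from below. For a regular row, let $S=\sum_jw_{ij}x_j$, and let $\phi$ be the standard Gaussian density. The Berry--Esseen theorem and the tail bound $\Prob\{|S|\ge s\}\le s^{-2}$ give, uniformly in the row and its threshold,
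\[
E[Sy_i]=2\phi(b_i)+o(1),\qquad |m_i|=2\int_0^{|b_i|}\phi(s)\,ds+o(1).
\]
The function $4\phi(b)^2+(2\int_0^b\phi)^2$ equals $2/\pi$ at $b=0$. It is nondecreasing for $b\ge0$ because $\int_0^b\phi\ge b\phi(b)$. Hence
\[
\sum_jF_{ij}^2\ge(E[Sy_i])^2\ge2/\pi-m_i^2-o(1).
\]
By Eq.~\eqref{eq:bias}, $\|F\|_{\HS}^2/n\ge2/\pi-2\kappa-o(1)$.

We take $A=A^0$ and $M=1$. Equation~\eqref{eq:spectral} with $\theta=1/20$ gives
\[
1.026\,\bar v\ge2/\pi-42\kappa-o(1)\ge0.619-o(1).
\]
Along a subsequence, $\bar v\to v\ge0.6$. Together with Eq.~\eqref{eq:column}, this verifies (a). Let $\mathcal W$ consist of all links in the regular rows. The rows of $A$ and $F$ have norm at most $1$, so the sum in (b) is at most $\tau n$. By Eq.~\eqref{eq:small1}, (c) and (d) hold with $\eta=\tau^{1/4}$ and $\beta=\eta+3\tau$. The Proposition yields
\[
\liminf\kappa\ge0.3\,e^{-\pi^3/4.8}>4.6\times10^{-4}.
\]
This contradiction proves Result~1.

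Result~1 covers every matrix with at least $\rho_0^{-2}$ nonzero entries of equal modulus in each row, whatever their signs and positions. In particular, large Hadamard and conference matrices never define bijective networks. It also covers, with high probability, large symmetric Gaussian matrices and the Gaussian ensembles of Ref.~\cite{AATM} with sufficiently many inputs per unit.

\section{Networks without state concentration}

Some condition on the density is necessary. Consider the order-four example of the kind studied in Ref.~\cite{NL},
\[
W=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix},\qquad W^\top W=3I,
\]
with zero thresholds. The entries of $W\bm x$ are odd and their squares sum to $12$, so their moduli are $3,1,1,1$ in some order. If $f\bm x=f\bm x'$, then $3\,\bm x\cdot\bm x'=W\bm x\cdot W\bm x'\ge8$, which forces $\bm x=\bm x'$. Disjoint copies give arbitrarily large networks of three-input majority votes with $\kappa_t=0$ for all $t$. The next result shows that all networks with small $\kappa$ are approximately sparse.

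\medskip\noindent\textbf{Result 2.} \emph{For every $\delta>0$ there are an integer $K$ and a number $c>0$, depending only on $\delta$, such that every network satisfies}
\begin{equation}
\kappa>c\qquad\text{or}\qquad E\,D(f\bm x,f^{[K]}\bm x)\le\delta.
\end{equation}

Suppose that this fails for some $\delta$. For each $k$ there is then a network with $\kappa\le1/k$ whose pruning to $k$ inputs has error greater than $\delta$. Denote its function $T$ by $T_k$. Equation~\eqref{eq:prune} with $\eta=\delta/9$ gives $T_k(k)\ge(2\delta^2/27)^2$ for large $k$. Each $T_k$ is nonincreasing and takes values in $[0,1]$. Along a subsequence, $T_k(K)$ therefore converges for every fixed $K$, and these limits decrease to some $v>0$ as $K\to\infty$.

For each $K\ge4$, we put
\[
M=K,\quad\eta=K^{-3},\quad L=K^6,\quad\tau=K^{-9},\quad L'=L+K^{18}.
\]
We select a network so far along the subsequence that $\kappa\le K^{-3}$ and that $T_k(K)$ and $T_k(L')$ are within $1/K$ of their limits. This gives a new sequence, indexed by $K$, along which
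\begin{equation}
M^2\kappa\to0,\qquad T(K)\to v,\qquad T(K)-T(L')\to0.
\label{eq:diagonal}
\end{equation}
We verify the hypotheses of the Proposition for this sequence.

Call a link strong if its rank is at most $K$. At most $n/K$ columns contain more than $K^2$ strong links. Let $A^1$ be $A^0$ with these columns set to zero, and let $A$ be $A^1$ with the entries at all strong links set to zero. The rows and columns of $A^1$ have norm at most $1$. Thus $A^1-A$ has absolute row sums at most $\sqrt K$ and absolute column sums at most $K$. Its operator norm is at most the geometric mean $K^{3/4}$ of these bounds. Hence $\|A\|\le1+K^{3/4}\le M$, and clearly $v_j\le1$. By Eq.~\eqref{eq:close},
\[
\|A-F^{>K}\|_{\HS}\le\|A^1-A^0\|_{\HS}+\|A^0-F\|_{\HS}=o(\sqrt n).
\]
It follows that $\bar v\to v$. Also, $|v_j-A_j\cdot F_j|=|A_j\cdot(A_j-F_j^{>K})|\le\|A_j-F_j^{>K}\|$, and the sum of these terms is $o(n)$. This verifies (a).

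Scale each row so that the squared weights of rank greater than $L$ sum to $1$. If all those weights vanish, we instead lower $b_i$ slightly, so that $h_i$ is never zero and $f$ is unchanged, and scale the row so that $|h_i|>\eta$ always. Equation~\eqref{eq:small2} gives (c) with $\beta=4K^{-3}$, and (d) follows from the choice of parameters.

Let $\mathcal W$ consist of the links of rank greater than $L'$. Their squared weights are at most $1/(L'-L)=\tau^2$ each and sum to at most $1$ in each row. Because $A$ vanishes on the strong links,
\[
\sum_{(i,j)\notin\mathcal W}|A_{ij}F_{ij}|\le n\sqrt{T(K)-T(L')}=o(n).
\]
This verifies (b). Equation~\eqref{eq:main} now contradicts Eq.~\eqref{eq:diagonal}, which proves Result~2.

\section{In-degrees of the state transition graph}

The state transition graph has a link from each $\bm x$ to $f\bm x$. The states of in-degree zero form the Garden of Eden, $X-f(X)$. Under a bound on the norm of $W$, Result~1 extends from a mean to almost all states.

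\medskip\noindent\textbf{Result 3.} \emph{There are absolute constants $\rho_*,c_0>0$ with the following property. If the rows of $W$ have unit norm, $\rho\le\rho_*$, and $\|W\|\le M$, then, with $c=c_0/M^4$,}
\begin{equation}
|f(X)|\le2^ne^{-cn},\qquad
\Prob\left\{|f^{-1}(f\bm x)|\le e^{cn/2}\right\}\le e^{-cn/2}.
\end{equation}

The second bound follows from the first, because at most $|f(X)|e^{cn/2}$ states have a successor of in-degree at most $e^{cn/2}$.

For the first bound, write $|f(X)|=2^ne^{-\epsilon n}$. Choose one parent of each state in $f(X)$, and let $\bm x^*$ be uniform on these parents. Its relative entropy with respect to the uniform law is $\epsilon n$. Marton's transportation inequality \cite{Marton} then provides a coupling with $E\,D(\bm x,\bm x^*)\le\sqrt{\epsilon/2}$. Hence $E\|W(\bm x-\bm x^*)\|^2\le4M^2n\sqrt{\epsilon/2}$.

The outputs of unit $i$ at $\bm x$ and $\bm x^*$ can differ only if $|h_i(\bm x)|\le\eta$ or $|h_i(\bm x)-h_i(\bm x^*)|>\eta$. By Eq.~\eqref{eq:small1} and Markov's inequality,
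\[
d\equiv E\,D(f\bm x,f\bm x^*)\le\eta+2\rho+\frac{4M^2\sqrt{\epsilon/2}}{\eta^2}.
\]
Let $H(d)=-d\ln d-(1-d)\ln(1-d)$. The set of differing outputs has entropy at most $nH(d)$, so
\[
n(\ln2-\epsilon)=\mathcal H(f\bm x^*)\le\mathcal H(f\bm x)+nH(d).
\]
That is, $\kappa\le\epsilon+H(d)$. Take $\eta=5\times10^{-6}$ and $\rho_*=\min(\rho_0,\eta/2)$, and note that $M\ge1$. If $\epsilon\le c_0/M^4$ with $c_0$ sufficiently small, then $d\le2\times10^{-5}$ and $\epsilon+H(d)<3\times10^{-4}$. This contradicts Result~1 and proves Result~3.

All attractors lie in $f(X)$, so together they contain at most $2^ne^{-cn}$ states. The condition on $\|W\|$ cannot simply be dropped. For even $n$, the network $h_i=x_i+\sum_jx_j$ has $\rho\to0$, but it fixes all $\binom{n}{n/2}$ states with $\sum_jx_j=0$.

\section{Discussion and conclusions}

We proved that exponential state concentration occurs in every sufficiently dense majority vote network, and that a network without it must be close to a sparse one. Neither statement uses an ensemble of weights or a Markov assumption.

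These results also clarify the relation between robustness and state concentration. Let $q_{ij}$ be the probability that flipping $x_j$ flips $y_i$, and put $q=n^{-1}\sum_i\max_jq_{ij}$. A small $q$ is a fixed-network version of the one-step robustness considered in Ref.~\cite{AATM}. Take $K$ and $c\le1/8$ from Result~2 with $\delta=1/8$, and suppose that $\kappa\le c$. The squared Fourier--Walsh coefficients of $y_i$ sum to $1$. The empty set contributes $m_i^2$. The nonempty subsets of the $K$ retained inputs contribute at most $K\max_jq_{ij}$. All other sets contribute at most $E(y_i-y_i')^2=4\,\Prob\{y_i\ne y_i'\}$, where $y_i'$ is the pruned output. Averaging over $i$ gives $1\le2\kappa+Kq+4\delta$, so $q\ge1/(4K)$. Therefore, \emph{every majority vote network with $q<1/(4K)$ has $\kappa>c$, where $K$ and $c$ are absolute constants.}

The implication fails for general Boolean units. Let each output be the product of $k$ independent dense Gaussian majority votes with zero thresholds. By Eq.~\eqref{eq:small1}, each factor has flip probabilities at most $4\rho_i$, so $q\to0$ in probability for fixed $k$. One factor separates two states at distance $d$ with probability $\varphi(d)=(2/\pi)\sin^{-1}\sqrt d$. With $s=1-2\varphi(d)$, the ensemble average of $E|f^{-1}(f\bm x)|$ is at most
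\begin{equation}
\sum_{nd=0}^n\exp n\left\{H(d)+\ln\frac{1+|s|^k}{2}\right\}.
\end{equation}
Choose $0<d_0<1/2$ such that $H(d)\le\varphi(d)$ for $d\le d_0$. The expression in braces is then nonpositive for $d\le d_0$ and, by symmetry, for $d\ge1-d_0$. For the other $d$, we use $|s|\le|1-2d|$ and $\ln2-H(d)\ge(1-2d)^2/2$. The expression is again nonpositive once $(1-2d_0)^{k-2}\le1/2$. For such a fixed $k$, the average is at most $n+1$. These networks are robust and have $c_1=0$.

We do not claim that the constant $4\times10^{-4}$ is optimal, and our compactness arguments do not give numerical values for $\rho_0$ or for the constants in Result~2. Finding the smallest exponent among dense networks remains open; orthogonal weight matrices are natural candidates for attaining it. Our bounds hold for every $t$, but they do not determine how $\kappa_t$ grows with $t$ or how long the transients are.

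\end{document}
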